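\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ck}{\mathcal K}
\newcommand{\cq}{\mathcal Q}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Band}{Band}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

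\begin{document}
\title{A smooth algebra that is not a quotient\\ of a category of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, over any field, a homologically smooth algebra whose
category of perfect complexes is not a quotient of any differential
graded category of finite type. It is not even a retract of such a
quotient. We also determine which finitely generated algebras do arise as
such quotients: they are the smooth universal localizations of finitely
presented algebras. The same example yields smooth Calabi--Yau categories
of every dimension that are not quotients of categories of finite type.
\end{abstract}

In \cite{TV} To\"en and Vaqui\'e introduce differential graded (dg)
categories of finite type. They prove that a smooth and proper dg category
is of finite type, and that a dg category of finite type is smooth.
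Smoothness passes to every dg quotient \cite{KeCY}. Finite type does not:
the field $k(x)$ is obtained from $k[x]$ by killing infinitely many
objects. So there are inclusions
\[
\left\{\begin{array}{c}\text{quotients of smooth and}\\
\text{proper categories}\end{array}\right\}
\subset
\left\{\begin{array}{c}\text{quotients of categories}\\
\text{of finite type}\end{array}\right\}
\subset
\left\{\begin{array}{c}\text{smooth}\\ \text{categories}\end{array}\right\}.
\]
Geometry suggests that both are equalities, that is, that a smooth
noncommutative space is an intersection of open pieces of a smooth compact
one. Answering a question of To\"en, Efimov \cite{EfComp} shows that the
first inclusion is strict. His example is of finite type, so it says
nothing about the second inclusion. The recent smooth categories with
degenerate inverse dualizing bimodule of Hu, Shende and Wang \cite{HSW}
also lie in the middle class.

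This article answers the remaining question: \emph{is every smooth dg
category a quotient of a dg category of finite type?} We have not found it
treated in the literature. The answer is negative over every field, already
for ordinary algebras (Corollary~\ref{cor-main}). Unless the field is
algebraic over a finite field, the algebra can be chosen finitely
generated, with a projective bimodule resolution of length at most three.

We also locate the boundary between the second and the third class. For a
finitely generated algebra $A$, the category $\Perf A$ is a quotient of a
category of finite type if and only if $A$ is smooth and is a universal
localization of a finitely presented algebra
(Proposition~\ref{pro-criterion}). The group algebras of the
Bestvina--Brady groups of type $FP$ \cite{BB}, which are smooth but need
not be finitely presented, all satisfy this condition.

\subsection*{Outline of the article with comments.}
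The first section fixes the terminology and states the results on dg
categories that we quote.

In the second section we find the obstruction. Suppose that $A$ is a
directed colimit of extensions of $A$ whose kernels lie in the Jacobson
radical. If $\Perf A$ is a quotient of a category of finite type, then one
of these extensions splits (Proposition~\ref{pro-lifting}). That an ideal
in the radical is invisible to perfect complexes is the observation behind
Keller's counterexample to the generalized smashing conjecture
\cite{KeSm}. Keller applies it to one given localization. We use it to
exclude all presentations of $\Perf A$ as a quotient at once.

In the third section we prove that a smooth universal localization of a
finitely presented algebra is a quotient of a category of finite type
(Proposition~\ref{pro-sufficient}). Localization at matrices is described
by means of Drinfeld's quotient \cite{Dr}; compare \cite{Dw,NR}. The
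remaining homology is killed by attaching finitely many cells. This step
adapts Wall's argument \cite{Wall}, which has known versions for
commutative ring spectra \cite[Section~7.4.3]{Lu} and for dg categories
\cite{EfWall}.

In the fourth section the two results are combined into the criterion and
applied to the Bestvina--Brady groups.

In the fifth section we construct the counterexample. It is an extension of
a skew Laurent polynomial ring by finite matrices, of the kind that goes
back to Jacobson's algebra of a one-sided inverse \cite{Ja}; see also
Bavula's Jacobian algebras \cite{Ba}. Its smoothness is read off from a
twisted bar complex (Proposition~\ref{pro-smooth}). Its failure to be
finitely presented resembles that of the quotient of Abels' group
\cite{Ab} by its centre.

\section{Conventions}\label{sec-conv}
We work over a field $k$. An \emph{algebra} is an associative unital
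$k$-algebra concentrated in degree $0$. Degrees are homological, so
$M[1]_i=M_{i-1}$. Modules are right modules, and $B^e=B^{op}\otimes B$. The
dg category of perfect modules over a dg algebra $B$ is denoted $\Perf B$.
A dg algebra $B$ is \emph{smooth} if it is perfect over $B^e$.

Dg categories are considered in the Morita homotopy category. Equivalences
and retracts are meant in this category, so direct summands are added
without mention. A morphism $\Perf B\to\Perf A$ is an isomorphism class of
$B$-$A$-bimodules that are perfect over $A$. Such a bimodule is specified
by a perfect $A$-module $E$ and a morphism $B\to\mathbf R\!\End_A(E)$ in the
homotopy category of dg algebras \cite{To}.

A dg algebra $B$ is \emph{homotopically finitely presented} if the derived
mapping space out of $B$ commutes with filtered colimits. A dg category is
\emph{of finite type} if it is equivalent to $\Perf B$ for such a $B$. We
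use the following facts.
\begin{enumerate}
\item[(F1)] A dg category of finite type is smooth \cite{TV}.
\item[(F2)] Let $\ck\subset\cc$ be a full dg subcategory. Composition with
the functor $\cc\to\cc/\ck$ is a bijection from the morphisms
$\cc/\ck\to\cd$ onto those morphisms $\cc\to\cd$ that annihilate $\ck$
\cite{KeCyc}, \cite[Theorem~1.6.2]{Dr}.
\item[(F3)] If $\cc$ is smooth, then so is $\cc/\ck$
\cite[Proposition~3.10]{KeCY}.
\end{enumerate}

\begin{definition}
A dg category is a \emph{finite type quotient} if it is equivalent to
$\cc/\ck$, where $\cc$ is of finite type and $\ck$ is an arbitrary full dg
subcategory.
\end{definition}

A retract $\cd$ of a smooth category $\cq$ is smooth. Indeed, the composite
$\cd\Lt_\cd\cd\to\cd\Lt_\cq\cd\to\cd$ is an isomorphism of bimodules, and
the middle term is induced from the perfect bimodule $\cq$. Thus every
retract of a finite type quotient is smooth.

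\section{A lifting property}

\begin{lemma}\label{lem-nakayama}
Let $\pi:R\to A$ be a surjection of algebras whose kernel lies in the
Jacobson radical, and let $P\in\Perf R$. If $P\Lt_RA=0$, then $P=0$. Any
isomorphism $A\to P\Lt_RA$ is induced by an isomorphism $R\to P$.
\end{lemma}

\begin{proof}
Suppose $P\ne0$, and let $H_m(P)$ be its lowest non-zero homology. This
module is finitely generated, since $P$ is perfect. Hence
$H_m(P\Lt_RA)=H_m(P)\otimes_RA$ is non-zero by Nakayama's lemma, and it is
the lowest homology of $P\Lt_RA$. This gives the first claim.

In the second claim $m=0$, so $H_0(P)\to H_0(P\Lt_RA)$ is onto. Lifting the
image of $1$ we get a morphism $R\to P$. Its cone vanishes by the first
claim.
\end{proof}

\begin{proposition}\label{pro-lifting}
Let $(R_\lambda)$ be a directed system of algebras with colimit $A$. Assume
that each $\pi_\lambda:R_\lambda\to A$ is surjective and has kernel
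contained in the Jacobson radical of $R_\lambda$. If $\Perf A$ is a retract
of a finite type quotient, then for some $\lambda$ there is an algebra
homomorphism $\tau:A\to R_\lambda$ with $\pi_\lambda\tau=\id_A$.
\end{proposition}

\begin{proof}
Let $p:\Perf B\to\cq=(\Perf B)/\ck$ be the quotient functor, with $B$
homotopically finitely presented. Let $H:\Perf A\to\cq$ and
$G:\cq\to\Perf A$ satisfy $GH=\id$. Write $\pi_\lambda^*$ for the functor
$-\Lt_{R_\lambda}A$.

First we lift $Gp$. It is specified by a bounded complex $E$ of finitely
generated projective $A$-modules and a morphism $B\to\End_A(E)$ in the
homotopy category. The complex $E$ is described by finitely many matrices
and equations. So it is induced from a complex $E_\mu$ of the same kind
over some $R_\mu$, and
\[
\End_A(E)=\varinjlim_{\lambda\ge\mu}\End_{R_\lambda}(E_\mu\otimes_{R_\mu}R_\lambda).
\]
The morphism from $B$ factors through one term of this colimit. Thus there
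is $F:\Perf B\to\Perf R_\lambda$ with $\pi_\lambda^*F=Gp$.

For $X\in\ck$ we have $\pi_\lambda^*F(X)=0$, so $F(X)=0$ by
Lemma~\ref{lem-nakayama}. By (F2) we can write $F=G'p$ with
$G':\cq\to\Perf R_\lambda$, and the injectivity in (F2) gives
$\pi_\lambda^*G'=G$. Hence $\pi_\lambda^*G'H=\id$.

Choose an isomorphism of functors $\id\to\pi_\lambda^*G'H$ and put
$P=G'H(A)$. By Lemma~\ref{lem-nakayama} the resulting isomorphism
$A\to\pi_\lambda^*P$ comes from an isomorphism $R_\lambda\to P$. The action
of $G'H$ on endomorphisms in the derived category is then a homomorphism
\[
\tau:A=\End(A)\longrightarrow\End(P)\cong R_\lambda ,
\]
and naturality gives $\pi_\lambda\tau=\id_A$.
\end{proof}

Let us call a subset $X$ of an algebra $R$ \emph{dense} if any two
homomorphisms out of $R$ that agree on $X$ are equal.

\begin{lemma}\label{lem-split}
If $R$ has a finite dense subset and $\pi:R\to A$ has a section $\tau$, then
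$\Ker\pi$ is finitely generated as a two-sided ideal.
\end{lemma}

\begin{proof}
Let $X$ be such a subset, and let $I\subset\Ker\pi$ be the ideal generated
by the elements $x-\tau\pi(x)$, $x\in X$. The projection $p:R\to R/I$ agrees
with $p\tau\pi$ on $X$, hence everywhere. So $p$ vanishes on $\Ker\pi$, and
$I=\Ker\pi$.
\end{proof}

\section{Localization at matrices}
Matrices may be rectangular, and invertible means invertible on both sides.
For a set $\Sigma$ of matrices over an algebra $S$, the \emph{universal
localization} $S_\Sigma$ is obtained by adjoining the entries of inverses
of all members of $\Sigma$. The image of $S$ is dense in $S_\Sigma$. The
next lemma is standard, see \cite{Sch}; we include its short proof.

\begin{lemma}\label{lem-radical}
Let $S\to A$ be a homomorphism, and let $\Sigma$ consist of all matrices
over $S$ that become invertible over $A$. Then the kernel of
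$S_\Sigma\to A$ lies in the Jacobson radical of $S_\Sigma$.
\end{lemma}

\begin{proof}
Consider the elements $ua^{-1}v$ of $S_\Sigma$, where $a\in\Sigma$, and $u$
is a row and $v$ a column over $S$. They include the image of $S$ and the
entries of all $a^{-1}$. They are closed under sums, by using block
diagonal matrices, and under products, because
\[
(ua^{-1}v)(u'a'^{-1}v')=
\begin{pmatrix}u&0\end{pmatrix}
\begin{pmatrix}a&-vu'\\0&a'\end{pmatrix}^{-1}
\begin{pmatrix}0\\v'\end{pmatrix}.
\]
So every element has this form. If $x=ua^{-1}v$ maps to $0$, then the matrix
$\left(\begin{smallmatrix}a&v\\u&1\end{smallmatrix}\right)$ has Schur
complement $1-x$, which maps to $1$. Therefore this matrix belongs to
$\Sigma$, and $1-x$ is invertible in $S_\Sigma$. This holds for all elements
$x$ of the kernel, which is an ideal.
\end{proof}

\subsection{Attaching a bimodule.}\label{sec-attach}
Let $B$ be a dg algebra, $M$ a semi-free $B$-bimodule, and $\mu:M\to B$ a
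morphism of dg bimodules. Denote by $B\langle M,\mu\rangle$ the tensor
algebra $T_B(M[1])$ with $\mu$ added to its differential. Extending a
morphism $g:B\to E$ to $B\langle M,\mu\rangle$ amounts to choosing a
null-homotopy of $g\mu$. If $M$ is perfect, the space of such
null-homotopies commutes with filtered colimits in $E$. Hence
$B\langle M,\mu\rangle$ is homotopically finitely presented whenever $B$ is
so and $M$ is perfect. For free $M$ this is the usual attaching of cells.

\subsection{Inverting matrices up to homotopy.}\label{sec-invert}
Let $B$ be non-negatively graded, and let $\Sigma$ be a set of matrices over
$B_0$. View $a\in\Sigma$ as a map of free modules, with cone $C_a$. Take
the dg category with objects $B$ and $C_a$, and form Drinfeld's quotient by
the objects $C_a$ \cite[Section~3.1]{Dr}. This freely adjoins
$\epsilon_a:C_a\to C_a$ of degree $1$ with $d\epsilon_a=\id$. Let
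$B[\Sigma^{-1}]$ be the endomorphism algebra of $B$ in the quotient.

As $C_a$ is a free graded module, $B[\Sigma^{-1}]$ is freely generated over
$B$ by the matrix entries of the $\epsilon_a$. These form four blocks. One
block $b$ has degree $0$. Two blocks have degree $1$, with differentials
$1-ab$ and $1-ba$. The last block has degree $2$. We obtain the following
properties.
\begin{enumerate}
\item[(L1)] $B[\Sigma^{-1}]$ is non-negatively graded, and
$H_0(B[\Sigma^{-1}])=H_0(B)_\Sigma$.
\item[(L2)] $B[\Sigma^{-1}]$ is the union of the algebras
$B[\Sigma'^{-1}]$ over finite $\Sigma'\subset\Sigma$. These are
homotopically finitely presented if $B$ is.
\item[(L3)] $\Perf B[\Sigma^{-1}]$ is the quotient of $\Perf B$ by the
objects $C_a$, by \cite[Theorem~3.4]{Dr}.
\end{enumerate}

For a non-negatively graded dg algebra $B$ with $H_0(B)=A$, let $\Omega_B$
denote the fibre of the multiplication $A\Lt_BA\to A$. It is a complex of
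$A$-bimodules.

\begin{lemma}\label{lem-hurewicz}
Suppose that $f:B\to A=H_0(B)$ is not a quasi-isomorphism, and let $r\ge1$
be the least positive integer with $H_r(B)\ne0$.
\begin{enumerate}
\item[(a)] $H_i(\Omega_B)=0$ for $i\le r$, and there is an isomorphism of
bimodules $\delta:H_r(B)\to H_{r+1}(\Omega_B)$.
\item[(b)] Let $B'=B\langle M,\mu\rangle$ with $M$ concentrated in degrees
$\ge r$. Then $H_0(B')=A$, and there is a distinguished triangle
\[
(A\otimes_BM\otimes_BA)[1]\longrightarrow\Omega_B\longrightarrow\Omega_{B'}
\longrightarrow
\]
whose first arrow induces $\pm\delta\circ H_r(\mu)$ on $H_{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a morphism $g:B\to E$ let $\Omega_g$ be the fibre of $E\Lt_BE\to E$. The
formula $x\mapsto x\otimes1-1\otimes x$ defines a morphism of $B$-bimodules
$\delta_g:\Cone(g)\to\Omega_g$, natural in the $B$-algebra $E$. The map
$x\mapsto1\otimes x$ is a section of the multiplication. Hence $\delta_g$
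extends to an isomorphism $\Cone(g)\Lt_BE\to\Omega_g$ of right $E$-modules.

Take $g=f$. The lowest homology of $\Cone(f)$ is $H_{r+1}=H_r(B)$, and it is
unchanged by $-\Lt_BA$, since $H_0(B)=A$. This proves (a).

Now take the inclusion $g:B\to B'$. The new generators have degrees $\ge2$,
so $H_0(B')=A$. As $B'$ is a tensor algebra over $B$, we have
$\Omega_g=B'\otimes_BM[1]\otimes_BB'$, where $M[1]$ is embedded by
$\delta_g$ (see \cite{CQ}). Applying $A\Lt_{B'}-\Lt_{B'}A$ to
$\Omega_g\to B'\otimes_BB'\to B'$ gives a triangle
\[
(A\otimes_BM\otimes_BA)[1]\longrightarrow A\Lt_BA\longrightarrow A\Lt_{B'}A
\longrightarrow .
\]
Passing to the fibres of the maps to $A$ yields the triangle in (b). By
naturality, its first arrow restricts on $M[1]$ to the composite
$M[1]\to\Cone(g)\to\Cone(f)\xrightarrow{\delta_f}\Omega_B$. The composite
$M[1]\to\Cone(f)\to B[1]$ is $\pm\mu[1]$, which gives the last claim.
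\end{proof}

\begin{proposition}\label{pro-sufficient}
Let $A=S_\Sigma$, where $S$ is a finitely presented algebra. If $A$ is
smooth, then $\Perf A$ is a finite type quotient.
\end{proposition}

\begin{proof}
By an \emph{approximation} we mean a dg algebra $B=B_1[\Sigma^{-1}]$
together with an identification $H_0(B)=A$. Here $B_1$ is non-negatively
graded and homotopically finitely presented, and $\Sigma$ is any set of
matrices. By (L3) it suffices to find an approximation for which $B\to A$
is a quasi-isomorphism.

An approximation exists. Write $S=k\langle X\rangle/(\rho_1,\dots,\rho_n)$,
take $B_1=k\langle X,z_1,\dots,z_n\rangle$ with $dz_j=\rho_j$, lift $\Sigma$
to $k\langle X\rangle$, and use (L1). Every approximation $B$ is smooth by
(F1), (F3) and (L3). So $A\Lt_BA$ is perfect over $A^e$. Since $A$ is
smooth, $\Omega_B$ is perfect as well.

Suppose that $B\to A$ is not a quasi-isomorphism, and let $r$ be as in
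Lemma~\ref{lem-hurewicz}. By part (a) of that lemma, $\Omega_B$ is
represented by a complex
\[
P_d\longrightarrow\dots\longrightarrow P_{r+2}\longrightarrow P_{r+1}
\]
of finitely generated projective $A^e$-modules. We construct an
approximation $B'$ for which $\Omega_{B'}$ is represented by
$P_d\to\dots\to P_{r+2}$. Finitely many such steps lead to $\Omega_B=0$, and
then $B\to A$ is a quasi-isomorphism by Lemma~\ref{lem-hurewicz}(a).

Write $P_{r+1}$ as the image of an idempotent $N\times N$ matrix over $A^e$,
and consider the surjection
\[
\phi:P_{r+1}\longrightarrow H_{r+1}(\Omega_B)\xrightarrow{\delta^{-1}}H_r(B).
\]
By (L2), the idempotent and $\phi$ are defined over $B_1[\Sigma'^{-1}]$ for
some finite $\Sigma'$. Rename this algebra $B_1$ and remove $\Sigma'$ from
$\Sigma$. We now have an idempotent matrix over $H_0(B_1)^e$, with image
$Q$, and a map $\phi_1:Q\to H_r(B_1)$ that induces $\phi$.

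The idempotent cuts out a direct summand of $(B_1^e)^N[r]$ in the derived
category. Let $M_1$ be a semi-free model of this summand, concentrated in
degrees $\ge r$. It is perfect, and morphisms $M_1\to B_1$ in the derived
category correspond to bimodule maps $Q\to H_r(B_1)$. Choose
$\mu_1:M_1\to B_1$ corresponding to $\phi_1$. The algebra
$B_1'=B_1\langle M_1,\mu_1\rangle$ is homotopically finitely presented by
Section~\ref{sec-attach}. Both constructions freely adjoin generators, so
\[
B':=B_1'[\Sigma^{-1}]=B\langle M,\mu\rangle,\qquad
M=B\otimes_{B_1}M_1\otimes_{B_1}B,
\]
where $\mu$ extends $\mu_1$. Thus $B'$ is an approximation.

By Lemma~\ref{lem-hurewicz}(b), $\Omega_{B'}$ is the cone of a morphism
$P_{r+1}[r+1]\to\Omega_B$ that induces $\pm\delta\phi$ on $H_{r+1}$. A
morphism from a shifted projective module is determined by its effect on
homology. So up to sign this is the inclusion of the lowest term, and its
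cone is $P_d\to\dots\to P_{r+2}$.
\end{proof}

\section{A criterion}

\begin{definition}
Let $F$ be a finitely generated free algebra with a homomorphism $F\to A$.
Let $\Sigma$ be the set of all matrices over $F$ that become invertible
over $A$. We call $A$ \emph{rationally finitely generated} if $F\to A$ can
be chosen so that $F_\Sigma\to A$ is surjective.
\end{definition}

Finitely generated algebras and finitely generated skew fields have this
property.

\begin{proposition}\label{pro-criterion}
Let $F_\Sigma\to A$ be a surjection as above, with kernel $I$. The
following conditions are equivalent:
\begin{enumerate}
\item[(C1)] $\Perf A$ is a finite type quotient;
\item[(C2)] $\Perf A$ is a retract of a finite type quotient;
\item[(C3)] $A$ is smooth, and $I$ is finitely generated as a two-sided
ideal;
\item[(C4)] $A$ is smooth and is a universal localization of a finitely
presented algebra.
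\end{enumerate}
\end{proposition}

\begin{proof}
The implication (C1)$\implies$(C2) is trivial, and (C4)$\implies$(C1) is
Proposition~\ref{pro-sufficient}.

(C2)$\implies$(C3): Smoothness was noted in Section~\ref{sec-conv}. Let
$I_\lambda$ run through the finitely generated ideals of $F_\Sigma$
contained in $I$, and put $R_\lambda=F_\Sigma/I_\lambda$. By
Lemma~\ref{lem-radical} this system satisfies the hypotheses of
Proposition~\ref{pro-lifting}. So some $R_\lambda\to A$ has a section. The
generators of $F$ form a finite dense subset of $R_\lambda$. By
Lemma~\ref{lem-split} the ideal $I/I_\lambda$ is finitely generated, hence
so is $I$.

(C3)$\implies$(C4): Finitely many generators of $I$ come from elements
$z_1,\dots,z_n$ of $F_{\Sigma'}$ for some finite $\Sigma'\subset\Sigma$. The
algebra $S=F_{\Sigma'}/(z_1,\dots,z_n)$ is finitely presented, and
$A=S_\Sigma$.
\end{proof}

\begin{example}
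Let $L$ be a finite flag complex that is acyclic but not simply connected.
Its Bestvina--Brady group $G$ is of type $FP$ and is not finitely presented
\cite{BB}. The algebra $kG$ is smooth, because the bimodule $kG$ is induced
from the trivial module along the diagonal $G\to G\times G$. Let us check
that it satisfies (C4).

By Dicks and Leary \cite{DL}, $G$ is generated by the directed edges of
$L$, with relations $e_1^n\cdots e_l^n=1$ for all directed cycles and all
$n\ne0$. Let $\Gamma$ be the finitely presented group defined by those
relations with $l\le3$ and $n=\pm1$. In $\Gamma$ the edges of a triangle
commute, so the relations with $l\le3$ hold for all $n$. Hence
$e_1\cdots e_l\mapsto e_1^n\cdots e_l^n$ defines a homomorphism
$\pi_1(L)\to\Gamma$. Its image $Q_n$ is finitely generated and perfect, and
$G$ is the quotient of $\Gamma$ by the normal closure of all $Q_n$.

Let $v$ be the row with entries $g-1$, where $g$ runs through finitely many
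generators of $Q_n$. The augmentation ideal of $kQ_n$ equals its square, so
$v=vm_n$ for a matrix $m_n$ with entries in this ideal. Inverting $1-m_n$
kills $v$, and $1-m_n$ maps to the identity over $kG$. Therefore $kG$ is
the universal localization of $k\Gamma$ at the matrices $1-m_n$.
\end{example}

\section{A smooth algebra}
If $k$ has an element $q$ of infinite multiplicative order, put $K=k$.
Otherwise put $K=k(q)$ with $q$ an indeterminate. In this section
unadorned tensor products are over $K$.

\subsection{The construction.}
Consider the commutative algebras
\[
\Lambda=\bigcup_{n\ge0}K[y^{1/2^n}],\qquad
D=K\bigl[h,\ (h-q^n)^{-1}\mid n\in\ZZ\bigr],\qquad W=D\otimes\Lambda .
\]
Let $\sigma$ be the automorphism of $W$ with $\sigma(h)=q^{-1}h$ and
$\sigma(y^\alpha)=y^{2\alpha}$. Denote by $U=W[t^{\pm1};\sigma]$ the skew
Laurent polynomial ring, in which $tf=\sigma(f)t$.

Let $\Gamma$ be a quotient algebra of $\Lambda$, and write $x^\alpha$ for the
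image of $y^\alpha$ in $\Gamma$. Let $\Band(\Gamma)$ be the algebra of
matrices over $\Gamma$, indexed by $n\ge0$, with finitely many non-zero
diagonals. Its ideal of matrices with finitely many non-zero entries is
denoted $M_\infty(\Gamma)$, and the matrix units are $E_{mn}$. For $f\in W$
let $f_n\in\Gamma$ be the value of $f$ at $h=q^n$,
$y^\alpha=x^{\alpha/2^n}$. As the powers of $q$ are distinct, $f_n$ is
defined for all but finitely many $n$. We have $\sigma(f)_{n+1}=f_n$. So
there is a homomorphism
\[
\rho:U\longrightarrow\Band(\Gamma)/M_\infty(\Gamma),\qquad
f\mapsto\diag(f_n),\quad t\mapsto\sum_nE_{n+1,n},\quad
t^{-1}\mapsto\sum_nE_{n,n+1}.
\]
Define $\mathcal E(\Gamma)\subset U\times\Band(\Gamma)$ as the algebra of
pairs $(u,m)$ such that $m$ represents $\rho(u)$. It fits into an exact
sequence
\begin{equation}\label{eq-extension}
0\longrightarrow M_\infty(\Gamma)\longrightarrow\mathcal E(\Gamma)
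\longrightarrow U\longrightarrow0,
\end{equation}
natural in $\Gamma$. We single out the elements
\begin{gather*}
s=\Bigl(t,\sum_nE_{n+1,n}\Bigr),\qquad
s^*=\Bigl(t^{-1},\sum_nE_{n,n+1}\Bigr),\qquad e=1-ss^*=(0,E_{00}),\\
h=\bigl(h,\diag(q^n)\bigr),\qquad y=\bigl(y,\diag(x^{1/2^n})\bigr).
\end{gather*}
The element $h-q^{-1}$ is invertible in $\mathcal E(\Gamma)$.

Our algebra is
\[
A=\mathcal E(K),
\]
where $K$ is the quotient of $\Lambda$ by all $y^\alpha$ with $\alpha>0$.

\begin{lemma}\label{lem-generators}
The $K$-algebra $\mathcal E(\Gamma)$ is generated by $s$, $s^*$, $h$,
$(h-q^{-1})^{-1}$ and $y$.
\end{lemma}

\begin{proof}
Conjugating the images of $(h-q^{-1})^{-1}$ and $y$ by powers of $t$ gives,
up to scalars, all $(h-q^n)^{-1}$ and all $y^{2^n}$, $n\in\ZZ$. So the
subalgebra generated by the five elements maps onto $U$. It contains
$s^mes^{*n}=E_{mn}$ and $es^{*n}ys^ne=x^{1/2^n}E_{00}$, hence all of
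$M_\infty(\Gamma)$.
\end{proof}

\begin{proposition}\label{pro-smooth}
As a module over $A^{op}\otimes A$, the algebra $A$ has a resolution of
length at most three by finitely generated projective modules. In
particular, $A$ is smooth over $k$.
\end{proposition}

\begin{proof}
The elements $h,y$ generate a polynomial subalgebra $C=K[h,y]$ of $A$. The
automorphism $\sigma$ maps $C$ into itself, and in $A$ we have
\begin{equation}\label{eq-commute}
sc=\sigma(c)s,\qquad cs^*=s^*\sigma(c)\qquad(c\in C).
\end{equation}
For a right $C$-module $X$ and a left $C$-module $Y$, let
$\Br(X,Y)=\bigoplus_{r\ge0}X\otimes C^{\otimes r}\otimes Y$ be the bar
complex computing $X\Lt_CY$. If $X$ and $Y$ are $A$-modules, put
\[
\Theta(\xi\otimes c_1\otimes\dots\otimes c_r\otimes\eta)
=\xi s^*\otimes\sigma(c_1)\otimes\dots\otimes\sigma(c_r)\otimes s\eta .
\]
By \eqref{eq-commute} this is a chain endomorphism of $\Br(X,Y)$. Define
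\[
T(X,Y)=\Cone\bigl(1-\Theta:\Br(X,Y)\to\Br(X,Y)\bigr).
\]
This construction is exact in $X$ and in $Y$. For $A$-bimodules $X$, $Y$ it
gives a complex of $A$-bimodules. We evaluate it on the terms of
\eqref{eq-extension}, writing $M=M_\infty(K)$.

\emph{The complex $T(A,A)$.} The Koszul resolution of the bimodule $C$ shows
that $\Br(A,A)$ is quasi-isomorphic to a complex of finitely generated free
bimodules in degrees $0,1,2$. So $T(A,A)$ is quasi-isomorphic to such a
complex in degrees $0,\dots,3$.

\emph{The complexes $T(M,U)$ and $T(U,M)$.} As a right $C$-module, $M$ is
the direct sum of its columns $ME_{nn}$, and $h-q^n$ annihilates the $n$-th
column. This element acts invertibly on $U$, and $C$ is commutative. Hence
$\Br(M,U)$ is acyclic. The same argument with rows applies to $\Br(U,M)$.
So $T(M,U)$ and $T(U,M)$ are acyclic. Filtering both arguments of $T(A,A)$
by $M\subset A$, we obtain a distinguished triangle
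\begin{equation}\label{eq-triangle}
T(M,M)\longrightarrow T(A,A)\longrightarrow T(U,U)\longrightarrow .
\end{equation}

\emph{The complex $T(U,U)$.} The algebra $W$ is flat over $C$, and $U$ is
free over $W$. So $\Br(U,U)$ is quasi-isomorphic to $U\otimes_CU$, on which
$\Theta(u\otimes u')=ut^{-1}\otimes tu'$. For $n\in\ZZ$ put
$C_n=\sigma^{-n}(C)=K[h,y^{1/2^n}]$. These subalgebras of $W$ increase with
$n$, and their union is $K[h]\otimes\Lambda$. Writing
$U=\bigoplus_nt^nW$ in the second factor, we get an isomorphism
\[
U\otimes_CU\longrightarrow\bigoplus_{n\in\ZZ}U\otimes_{C_n}W,\qquad
u\otimes t^nw\mapsto ut^n\otimes w .
\]
It identifies $\Theta$ with the sum of the canonical maps
$U\otimes_{C_n}W\to U\otimes_{C_{n+1}}W$. Thus $1-\Theta$ is injective, and
its cokernel is the colimit $U\otimes_{K[h]\otimes\Lambda}W$. This equals
$U$, because $W$ is a localization of $K[h]\otimes\Lambda$. We conclude that
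multiplication induces a quasi-isomorphism $T(U,U)\to U$ of $A$-bimodules.

\emph{The complex $T(M,M)$.} Let $K_n=C/(h-q^n,y)$ for $n\ge0$. The matrix
component of $y\in A$ is zero. So right multiplication by $s^{*n}$
identifies $Ae\otimes K_n$ with the $n$-th column of $M$, and left
multiplication by $s^m$ identifies $K_m\otimes eA$ with the $m$-th row. Under
these identifications
\[
\Br(M,M)=Ae\otimes\Bigl(\bigoplus_{n,m\ge0}\Br(K_n,K_m)\Bigr)\otimes eA .
\]
The map $\Theta$ is the identity on the outer factors and sends the summand
$(n,m)$ to the summand $(n+1,m+1)$. Hence $T(M,M)=Ae\otimes V\otimes eA$ for
a complex $V$ of vector spaces. The summands with $n\ne m$ are acyclic. On
the homology of the remaining ones $1-\Theta$ is injective, and so
\[
H_*(V)=\varinjlim_n\Tor^C_*(K_n,K_n).
\]
Each term of this colimit has dimension $4$ and lies in degrees $0,1,2$.
Therefore $T(M,M)$ is quasi-isomorphic to a finite sum of shifts of the
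finitely generated projective bimodule $Ae\otimes eA$, placed in degrees
$0,1,2$.

Now \eqref{eq-triangle} shows that the $A$-bimodule $U$ has a resolution of
length at most three by finitely generated projective bimodules. The
bimodule $M\cong Ae\otimes eA$ is finitely generated and projective. By
\eqref{eq-extension}, $A$ has a resolution of the required form.

If $K=k(q)$, then $K$ has a free resolution of length one over
$K\otimes_kK$. So $A^{op}\otimes A$ is perfect over $A^{op}\otimes_kA$, and
$A$ is smooth over $k$ in this case too.
\end{proof}

\begin{proposition}\label{pro-not-quotient}
The $k$-linear dg category $\Perf A$ is not a retract of a finite type
quotient.
\end{proposition}

\begin{proof}
For $j\ge0$ put $\Gamma_j=\Lambda/(y^{1/2^j})$ and
$R_j=\mathcal E(\Gamma_j)$. Let $J_j$ be the kernel of $\Gamma_j\to K$. By
the naturality of \eqref{eq-extension}, the maps
$R_0\to R_1\to\dots\to A$ are surjective, their colimit is $A$, and the
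kernel of $R_j\to A$ is $M_\infty(J_j)$. Finitely many elements of $J_j$
generate a nilpotent ideal of $\Gamma_j$. So $M_\infty(J_j)$ is a nil ideal
and lies in the Jacobson radical of $R_j$.

Suppose that the claim is false. By Proposition~\ref{pro-lifting} some
$R_j\to A$ has a section. The generators from Lemma~\ref{lem-generators},
together with $q$, form a finite dense subset of the $k$-algebra $R_j$. So
$M_\infty(J_j)$ is a finitely generated ideal by Lemma~\ref{lem-split}. But
it is the union of the strictly increasing chain of ideals
$M_\infty(x^{1/2^n}\Gamma_j)$, $n>j$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor-main}
Over every field $k$ there is a smooth algebra $A$ such that $\Perf A$ is
not a quotient of any dg category of finite type. If $k$ is not algebraic
over a finite field, $A$ can be chosen finitely generated, of projective
dimension at most three over $A^e$.
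\end{corollary}

Indeed, in the second case $K=k$, and Lemma~\ref{lem-generators} and
Propositions~\ref{pro-smooth} and~\ref{pro-not-quotient} apply as stated.

\begin{corollary}
For every integer $n$ there is a smooth $n$-Calabi--Yau dg algebra $\Pi$
such that $\Perf\Pi$ is not a finite type quotient.
\end{corollary}

\begin{proof}
Let $A^!$ be a cofibrant model of $\mathbf R\mathrm{Hom}_{A^e}(A,A^e)$. Since
$A$ is smooth, its Calabi--Yau completion $\Pi=T_A(A^![n-1])$ is smooth and
$n$-Calabi--Yau as a bimodule \cite[Theorem~4.8]{KeCY}. The maps
$A\to\Pi\to A$ make $\Perf A$ a retract of $\Perf\Pi$, so
Proposition~\ref{pro-not-quotient} applies.
\end{proof}

\begin{remark}
The kernels $M_\infty(J_j)$ are equal to their squares, because
$x^\alpha=(x^{\alpha/2})^2$. So the extensions $R_j\to A$ have no non-trivial
square-zero quotients. This explains how they can fail to split although
$A$ is smooth.

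The proof of Proposition~\ref{pro-lifting} uses that the objects being
killed are perfect. It does not apply to homological epimorphisms whose
kernels are not generated by perfect objects, and we make no claim about
those. We also do not know a criterion like
Proposition~\ref{pro-criterion} for arbitrary dg algebras.
\end{remark}

\end{document}
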